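# Electroconvection in a Suspended Fluid Film: Global Stability and the Exchange of Stabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical voltage for electroconvection in a suspended film is known from a numerical analysis of infinitesimal, stationary, even disturbances. We remove these three restrictions, keeping the full nonlocal coupling between charge and field. We prove that disturbances of any amplitude decay when the control parameter $\mathcal R$ is below 68, for every Prandtl-like number $\mathcal P$ and a general class of electrodes. For wire electrodes this is 94% of the computed critical voltage. We then prove that oscillatory instability is impossible for $\mathcal R\le110$, at any wave number and any $\mathcal P$, and that onset occurs within this range for both wires and plates. The first instability is therefore stationary, simple and even. Finally, we show that the linear threshold is the exact threshold of the nonlinear equations for disturbances of small energy.

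## I. Introduction

Two theorems make the neutral curve of the Bénard problem a complete description of onset. The exchange of stabilities excludes oscillatory modes [1], and the energy method excludes convection at finite amplitude below the linear threshold [2]. Both rely on a symmetry of the linearized equations which many other pattern-forming systems lack.

Our aim is to obtain results of this kind for electroconvection in a suspended fluid film. Daya, Morris and de Bruyn [3] formulated the model and computed its neutral curve, finding $\mathcal R_c=76.77$ for wire electrodes and $\mathcal R_c=91.84$ for plates. They set the growth rate to zero and expanded in even functions. Deyirmenjian, Daya and Morris [4] found that the resulting bifurcation is forward. They also noted that the linear operator is not self-adjoint and apparently cannot be made so. Later work treated annular films by linear analysis, simulation and numerical continuation [5–8]. These calculations do not exclude an earlier oscillatory instability for all $\mathcal P$, or a disconnected branch of strong convection far below $\mathcal R_c$.

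Rigorous work has concentrated on a related model with infinitely tall electrodes. Constantin *et al.* [9] proved global regularity for it. Abdo and Ignatova [10] proved decay at zero voltage and the existence of a finite-dimensional attractor at nonzero voltage. We know of no explicit nonlinear stability threshold, and no proof of the exchange of stabilities, for the model of Ref. [3]. Other non-self-adjoint problems have been treated by perturbation from a self-adjoint one [11] or by positive operators [12]. We use a trace inequality instead.

We establish three results.

**(A)** If $\mathcal R<68$, the energy of every disturbance decays monotonically and exponentially. This holds for all $0<\mathcal P\le\infty$ and all the electrodes described in Section II.

**(B)** Let the electrodes be mirror symmetric and let $\mathcal R\le110$. At each wave number $\kappa$ there is at most one neutral value $\mathcal R_o(\kappa)$, and it is independent of $\mathcal P$. Below it, or if there is none, all modes decay. Above it exactly one mode grows, and that mode is even with a real, simple growth rate. The threshold $\mathcal R_c=\inf_\kappa\mathcal R_o(\kappa)$ satisfies
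$$68\le\mathcal R_c<87\ \ \text{(wires)},\qquad 68\le\mathcal R_c<99\ \ \text{(plates)}.$$

**(C)** In the setting of (B), fix a finite $\mathcal P$ and a period along the film. If $\mathcal R<\mathcal R_c$, disturbances of small energy decay under the nonlinear equations. If $\mathcal R>\mathcal R_o(\kappa)$ for a wave number allowed by the period, the base state is nonlinearly unstable.

In Section II we bound the electrostatic operator from both sides. Sections III, IV and V prove (A), (B) and (C). In Section VI we compare the results with the numerical ones, and Section VII is a short conclusion. No numerical solution of a differential equation enters the proofs.

## II. The Base State and the Exterior Field

We use the units of Ref. [3]. The film occupies $|y|<1/2$, $z=0$. Its velocity $\mathbf u=(u,v)$, surface charge $q$ and potential $\Psi$ obey
$$\mathcal P^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)=-\nabla p+\nabla^2\mathbf u-\mathcal Rq\nabla\Psi,\qquad \partial_tq+\mathbf u\cdot\nabla q=\nabla^2\Psi,\tag{2.1}$$
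with $\nabla\cdot\mathbf u=0$, where $\nabla$ acts in the film plane. At $y=\pm1/2$ we have $\mathbf u=0$ and $\Psi=\pm1/2$. The parameters are $\mathcal R=\epsilon_0^2V^2/\sigma\eta s^2$ and $\mathcal P=\epsilon_0\eta/\rho\sigma ds$. Here $V$ is the voltage, $d$ and $s$ are the film width and thickness, and $\sigma$, $\eta$ and $\rho$ are the conductivity, viscosity and density.

We allow any $x$-independent electrodes, held at fixed potentials, which lie in $|y|\ge1/2$. The base state is $\mathbf u=0$, $\Psi=y$, $q=q^{(0)}(y)$, and we write $Q=dq^{(0)}/dy$. With $Y=1-4y^2$, the wire and plate geometries have [3]
$$Q_w=4Y^{-3/2},\qquad Q_p=8/(\pi Y).\tag{2.2}$$
In general we assume only that $Y^2Q$ is bounded. Hardy's inequality then makes $\langle Qf,g\rangle$ a bounded form on $H_0^1$, where the brackets denote the $L^2$ inner product. Mirror symmetry means that the electrode shapes and $Q$ are unchanged by $y\to-y$.

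A potential perturbation $f(y)e^{i\kappa x}$, with $f(\pm1/2)=0$, carries a surface charge which we write as $2(Nf)e^{i\kappa x}$. Put $n(f,g)=\langle Nf,g\rangle$. For any form we abbreviate $n(f,f)$ to $n(f)$. By Dirichlet's principle,
$$2n(f)=\inf_\Phi\iint\left(|\partial_y\Phi|^2+|\partial_z\Phi|^2+\kappa^2|\Phi|^2\right)dy\,dz,\tag{2.3}$$
where $\Phi=f$ on the film and $\Phi=0$ on the electrodes. Wires of zero radius impose no constraint. Thus $n$ is Hermitian and positive.

Let $L=\kappa^2-d^2/dy^2$, with Dirichlet conditions. Its eigenfunctions are $e_j=\sqrt2\sin j\pi(y+\frac12)$, with eigenvalues $k_j^2=\kappa^2+j^2\pi^2$. We write $f_j=\langle f,e_j\rangle$. Even functions contain only odd $j$.

In Eq. (2.3), take the trial potential $\Phi_D=\sum f_je_j\exp(-k_j|z|)$ for $|y|<1/2$, and zero elsewhere. This gives
$$n(f)\le\sum_jk_j|f_j|^2.\tag{2.4}$$
The operator on the right, $L^{1/2}$, is exact for infinitely tall electrodes [8,9] and corresponds to the local approximation of Ref. [5].

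For a lower bound we discard the region $|y|>1/2$ and minimize with free side walls, using the functions $\cos j\pi(y+\frac12)$. For even $f$ only $j=0,2,4,\dots$ occur, so
$$n(f)\ge k_2\|f\|^2-(k_2-\kappa)\Big|\int f\,dy\Big|^2.\tag{2.5}$$

## III. Energy Stability Analysis

### A. The Perturbation Equations

Write $\Psi=y-\phi$ and $q=q^{(0)}-\theta$, so that $\theta=2N\phi$. Absorbing a gradient into the pressure, we obtain the exact equations
$$\begin{aligned}\mathcal P^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)&=-\nabla p+\nabla^2\mathbf u+\mathcal R(\theta-Q\phi)\hat{\mathbf y}-\mathcal R\theta\nabla\phi,\\ \partial_t\theta+\mathbf u\cdot\nabla\theta&=\nabla^2\phi+Qv.\end{aligned}\tag{3.1}$$
Disturbances may be periodic or square integrable in $x$. Their energy and dissipation are
$$E=\mathcal P^{-1}\|\mathbf u\|^2+\mathcal R\langle\theta,\phi\rangle,\qquad\mathcal D=\|\nabla\mathbf u\|^2+\mathcal R\|\nabla\phi\|^2.$$

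We multiply the two equations by $\mathbf u$ and $\mathcal R\phi$ respectively, integrate, and add. The cubic terms cancel, as they do in the models of Refs. [9,10]. The two terms containing $Q$ cancel as well, leaving
$$\tfrac12\,dE/dt=-S,\qquad S=\mathcal D-2\mathcal R\langle N\phi,v\rangle.\tag{3.2}$$
The singular base state charge has dropped out.

As usual in the energy method, our nonlinear statements concern solutions for which this balance is valid. It suffices that Eqs. (3.1) hold weakly, that $E$ is bounded and $\mathcal D$ integrable on finite time intervals, and that Eq. (3.2) holds with $\le$.

### B. The Normal Mode Expansion

Both $E$ and $S$ separate in $\kappa$. At $\kappa=0$ we have $v=0$ and $S=\mathcal D$. For $\kappa>0$, put $v=\Lambda(y)e^{i\kappa x}$, $\phi=\Omega(y)e^{i\kappa x}$ and $w=(\Lambda,\Omega)\in H_0^2\times H_0^1$. Define
$$a(\Lambda)=\kappa^{-2}\|L\Lambda\|^2,\qquad m(\Lambda)=\kappa^{-2}\langle L\Lambda,\Lambda\rangle,\qquad b(\Omega)=\langle L\Omega,\Omega\rangle.$$
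Incompressibility gives
$$\mathcal D=a+\mathcal Rb,\qquad E=m/\mathcal P+2\mathcal Rn(\Omega),\qquad S=\mathcal D-2\mathcal R\,\mathrm{Re}\,n(\Omega,\Lambda).$$

A linear mode with growth rate $\gamma$ satisfies
$$K(w,\tilde w)+\gamma E(w,\tilde w)=0\quad\text{for all }\tilde w,\tag{3.3}$$
where
$$K(w,\tilde w)=a(\Lambda,\tilde\Lambda)+\mathcal R\left[b(\Omega,\tilde\Omega)-\langle(2N-Q)\Omega,\tilde\Lambda\rangle-\langle Q\Lambda,\tilde\Omega\rangle\right].$$
This is the eigenvalue problem of Ref. [3], with the sign of the potential reversed. The form $K$ is not Hermitian, but $\mathrm{Re}\,K(w)=S(w)$.

### C. A Bound on the Coupling

For $\tau>-1$, expansion of the right side verifies the identity
$$2\,\mathrm{Re}\,n(\Omega,\Lambda)-\tau k_1n(\Omega)=\frac{n(k_1\Omega+\Lambda)-n\big((1+\tau)k_1\Omega-\Lambda\big)}{(2+\tau)k_1}.$$
We drop the negative term, apply Eq. (2.4), subtract $b(\Omega)=\sum k_j^2|\Omega_j|^2$, and maximize over each $\Omega_j$. With $\rho_j=k_j/k_1$, the result is
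$$2\,\mathrm{Re}\,n(\Omega,\Lambda)-\tau k_1n(\Omega)-b(\Omega)\le\sum_j\frac{\rho_j^2|\Lambda_j|^2}{(2+\tau)\rho_j-1}.\tag{3.4}$$
Setting $\tau=0$ and rescaling $\Omega$ gives
$$|n(\Omega,\Lambda)|^2\le b(\Omega)W(\Lambda),\qquad W(\Lambda)=\sum_j\frac{\rho_j^2|\Lambda_j|^2}{2\rho_j-1}.\tag{3.5}$$
Since $(8+\rho^2)(2\rho-1)-9\rho^2=2(\rho-1)(\rho-2)^2$ and $\rho_j\ge1$, we have
$$W\le\tfrac19\sum_j(8+\rho_j^2)|\Lambda_j|^2.\tag{3.6}$$
Using $\rho_j\le j$ and $k_j^4/\kappa^2\ge4\pi^2j^2$ for $j\ge2$, we also find
$$W\le|\Lambda_1|^2+a/(12\pi^2).\tag{3.7}$$

### D. Global Stability

We now use the rigid boundary conditions to show that, for every $\kappa$,
$$a\ge68\,W.\tag{3.8}$$
Normalize $\|\Lambda\|=1$, and put $h_1=\sum j^2|\Lambda_j|^2\ge1$ and $h_2=\sum j^4|\Lambda_j|^2$. We first show that
$$h_2\ge4h_1,\qquad h_2+4h_1\ge10.\tag{3.9}$$
The first relation is Wirtinger's inequality for $\Lambda'$, which has zero mean and equal end values.

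For the second we treat the boundary condition as a constraint on the sine series, as in Weinstein's method [13]. From $\Lambda'(\pm1/2)=0$ we get $\sum_{j\ \rm odd}j\Lambda_j=0$. Let $G_j=j^4+4j^2-10$, which is positive for $j\ge2$. Using $j^2/G_j<1/(j^2-1)$ for $j\ge11$,
$$\sum_{j=3,5,\dots}\frac{j^2}{G_j}<\frac9{107}+\frac{25}{715}+\frac{49}{2587}+\frac{81}{6875}+\frac1{20}<\frac15.$$
The Schwarz inequality now gives $5|\Lambda_1|^2\le\sum_{j\ge2}G_j|\Lambda_j|^2$. Since $G_1=-5$, this is the second relation.

Put $r=\kappa^2/\pi^2$, and note that $68/\pi^2<6.89$. By Eq. (3.6), it suffices to prove that
$$H(h_1,h_2)=\frac{h_2}r+2h_1+r-6.89\left[1+\frac{h_1-1}{9(1+r)}\right]\ge0.$$
The function $H$ is affine and increases with both arguments. By Eq. (3.9), we need only check the corners $(1,6)$ and $(5/4,5)$. At these points
$$H(1,6)\ge2\sqrt6-4.89>0,\qquad H(\tfrac54,5)\ge\frac5r+r-4.39-\frac{0.192}{1+r}.$$
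The last expression exceeds $2\sqrt5-4.467>0$ for $r\ge3/2$, and exceeds $29/6-4.582>0$ for $r\le3/2$. This proves Eq. (3.8).

Equations (3.5) and (3.8) give $S\ge(1-\sqrt{\mathcal R/68})\,\mathcal D$. Poincaré's inequality and Eq. (2.4) give $\mathcal D\ge\min(\pi^2\mathcal P,\pi/2)\,E$. For $\mathcal R<68$, Eq. (3.2) therefore yields
$$E(t)\le E(0)\exp\left[-\left(1-\sqrt{\mathcal R/68}\right)\min(2\pi^2\mathcal P,\pi)\,t\right],\tag{3.10}$$
however large $E(0)$ may be. This is result (A).

## IV. Linear Stability Analysis

From now on the electrodes are mirror symmetric and $\mathcal R\le110$. Since $110<12\pi^2$, Eqs. (3.5) and (3.7) show that $S$ is at least a positive multiple of $\mathcal D$ whenever $\Lambda_1=0$. In particular, all odd modes decay. In this Section we therefore consider only even pairs $w$, and denote by $\mathcal V$ the subspace on which $\Lambda_1=0$.

### A. The Exchange of Stabilities

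We will find a number $\mu>0$ such that
$$S+\mu E\ge0\ \text{ for all }w,\qquad S-\mu E>0\ \text{ for nonzero }w\in\mathcal V.\tag{4.1}$$
Put $\tau=2\mu/k_1$ and $\nu=\mu k_1^2/(\mathcal P\kappa^2)$. For $\tau<1$, Eq. (3.4) gives $S\pm\mu E\ge F(\pm\tau,\pm\nu)$, where
$$F(\tau,\nu)=\sum_j\rho_j^2\left[A_j+\nu-\frac{110}{(2+\tau)\rho_j-1}\right]|\Lambda_j|^2$$
and
$$A_j=\frac{k_1^2k_j^2}{\kappa^2}=\frac{\pi^2(1+r)(j^2+r)}r\ge\pi^2(j+1)^2.$$

For $j\ge3$ we have
$$A_j(2\rho_j-1)>30\pi^2,\qquad A_j(\tfrac54\rho_j-1)>12\pi^2.\tag{4.2}$$
Both left sides increase with $j$, so it is enough to take $j=3$. Squaring shows that $\rho_3>(7+r)/(3+r)$. The two claims then follow from
$$r(r^2-9r+29)+99>0,\qquad r(r^2-15r+95)+207>0,$$
and both quadratics have negative discriminant.

We now evaluate $F$ at four points.

1. $F(0,42)\ge a+42W-110W\ge0$, by Eq. (3.8).

2. $F(3/4,0)\ge0$. Equation (3.8) gives $a\ge64W+a/17$. With $\omega=1/(2\rho_j-1)$, it therefore suffices that
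$$64\omega+A_j/17\ge880\omega/(11+3\omega).$$
For $j=1$ this holds because $64>880/14$. For $j\ge3$ we have $A_j/17>9$, and it follows from $192\omega^2-149\omega+99>0$.

3. $F(-3/4,0)>0$ if $\Lambda_1=0$ and $\Lambda\ne0$, by Eq. (4.2).

4. $F(0,-42)>0$ for the same $\Lambda$. By Eq. (4.2), each bracket with $j\ge3$ exceeds $16\pi^2[1-110/(30\pi^2)]-42>0$.

Whatever the value of $\mathcal P$, we can choose $\mu$ so that $4\tau/3+\nu/42=1$. The point $(\tau,\nu)$ then lies on the segment joining $(3/4,0)$ to $(0,42)$. Since $F$ is concave in $(\tau,\nu)$, the four evaluations prove Eq. (4.1) when $\Lambda\ne0$. When $\Lambda=0$ it follows from $S-\mu E\ge\mathcal R(1-\tau)b(\Omega)$.

The last step is a trace argument of the kind due to Fan [14]. Suppose that two eigenvalues, counted with algebraic multiplicity, have $\mathrm{Re}\,\gamma\ge0$. They belong to a two-dimensional invariant space, on which $E$ is an inner product. This remains true at $\mathcal P=\infty$, because the momentum equation then determines $\Lambda$ from $\Omega$.

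Since $\mathcal V$ has codimension one, this space has an $E$-orthonormal basis $w_1,w_2$ with $w_2\in\mathcal V$. Taking the trace of Eq. (3.3) in this basis gives
$$\mathrm{Re}(\gamma_1+\gamma_2)=-S(w_1)-S(w_2)<\mu-\mu=0,$$
which is a contradiction. Thus *at most one eigenvalue has $\mathrm{Re}\,\gamma\ge0$, and it is simple.* It is real, because complex eigenvalues occur in conjugate pairs.

### B. The Compatibility Condition

We may now work with real functions. Let $\Lambda^\circ=Y^2$. For $\gamma\ge0$, the form $K+\gamma E$ is coercive on $\mathcal V$. By the Lax–Milgram theorem there is a unique $w\in(\Lambda^\circ,0)+\mathcal V$ which satisfies Eq. (3.3) for all $\tilde w\in\mathcal V$. Hence, for every $\tilde w$,
$$(K+\gamma E)(w,\tilde w)=\Delta(\gamma,\mathcal R)\,\tilde\Lambda_1/\Lambda^\circ_1,\qquad\Delta=S(w)+\gamma E(w).\tag{4.3}$$
The function $\Delta$ is analytic, and $\gamma$ is an eigenvalue exactly when $\Delta=0$.

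At a multiple zero in $\gamma$, differentiation of Eq. (4.3) would produce a generalized eigenvector. By Section IV A, $\Delta$ therefore has at most one zero in $\gamma\ge0$, and that zero is simple. Also $\Delta>0$ for $\gamma>\mu$. It follows that *a growing mode exists if and only if $\Delta(0,\mathcal R)<0$.* This condition does not involve $\mathcal P$.

At $\gamma=0$ we have $\Omega=L^{-1}Q\Lambda$. Define an operator $T$, independent of $\mathcal R$, by
$$a(T\Lambda,\tilde\Lambda)=\langle(2N-Q)L^{-1}Q\Lambda,\tilde\Lambda\rangle.$$
A neutral value $\mathcal R$ corresponds to an eigenvalue $1/\mathcal R$ of $T$. By Eq. (3.4),
$$a(T\Lambda,\Lambda)=2n(\Omega,\Lambda)-b(\Omega)\le W(\Lambda).$$
Two zeros of $\Delta(0,\cdot)$ in $(0,110]$ would give a two-dimensional invariant space of $T$ with trace at least $2/110$. So would a multiple zero, by differentiation of Eq. (4.3) with respect to $\mathcal R$.

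Choose an $a$-orthonormal basis of this space, one of whose members has $\Lambda_1=0$. Equations (3.8) and (4.2) bound the trace by
$$\frac1{68}+\frac1{30\pi^2}<0.0181<\frac2{110}.$$
Hence there is at most one zero $\mathcal R_o(\kappa)$, and it is simple. Since $\Delta(0,\mathcal R)>0$ for $\mathcal R<68$, a mode grows exactly when $\mathcal R>\mathcal R_o(\kappa)$. At $\mathcal R_o$ we also have $d\gamma/d\mathcal R=-\partial_{\mathcal R}\Delta/\partial_\gamma\Delta>0$.

### C. Marginal Stability for Wires and Plates

It remains to show that onset occurs below 110. We take $\gamma=0$ and $\kappa^2=20$. By Eq. (2.5), $n\ge n_-$, where $n_-$ is the form of
$$N_-f=7.7f-3.23\int f\,dy.$$
Note that $n_-(f)\ge4.47\|f\|^2$.

Fix $\lambda>0$ and write the solution of Eq. (4.3) as $w=(\Lambda^\circ+\zeta,\,U/6)$, with $\zeta_1=0$ and $U=\lambda\Lambda^\circ+\chi$. We test with $\tilde w=(\Lambda^\circ-\zeta,\,(2\Lambda^\circ-U)/6)$. The terms $\langle QU,\zeta\rangle$ cancel, and
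$$\Delta=a(\Lambda^\circ)-a(\zeta)+\frac{\mathcal R}6\left[\tfrac16b(U,2\Lambda^\circ-U)-2n(U,\Lambda^\circ-\zeta)+2\langle Q\Lambda^\circ,U-\Lambda^\circ-\zeta\rangle\right].$$
The nonlocal term can be written as
$$-2n(U,\Lambda^\circ-\zeta)=\frac{n(\chi+\lambda\zeta)-n(2\lambda\Lambda^\circ+\chi-\lambda\zeta)}{2\lambda}.$$
We bound its first part by Eq. (2.4) and its second by $n\ge n_-$. Collecting terms gives
$$\Delta\le a(\Lambda^\circ)+\frac{\mathcal R}6\Big[X+2\langle f,\chi\rangle+2\langle g,\zeta\rangle-\sum_{j\ \rm odd}B_j(\chi_j,\zeta_j)\Big],\tag{4.4}$$
where
$$X=\tfrac16\lambda(2-\lambda)b(\Lambda^\circ)-2\lambda n_-(\Lambda^\circ)-2(1-\lambda)\langle Q\Lambda^\circ,\Lambda^\circ\rangle,$$
$$f=\left[\tfrac16(1-\lambda)L-N_-+Q\right]\Lambda^\circ,\qquad g=(\lambda N_--Q)\Lambda^\circ,$$
$$B_j(\chi,\zeta)=\frac{k_j^2\chi^2}6+\frac{3k_j^4\zeta^2}{10\mathcal R}-\frac{k_j(\chi+\lambda\zeta)^2-4.47(\chi-\lambda\zeta)^2}{2\lambda}\equiv\alpha_j\chi^2+\beta_j\zeta^2-2\delta_j\chi\zeta.$$

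We use the values of $\lambda$ and $\mathcal R$ in Table I. The derivative of $B_j$ with respect to $k_j$ is at least
$$(k_j/3-1/\lambda)\chi^2+\left[6k_j^3/(5\mathcal R)-\lambda\right]\zeta^2,$$
which is nonnegative for $k_j\ge k_3$. We may therefore replace $B_j$ by the positive definite form $B_3$ for all $j\ge3$. Maximizing Eq. (4.4) over $\chi$ and $\zeta$ then gives
$$\Delta\le a(\Lambda^\circ)+\frac{\mathcal R}6(X+Z),\qquad Z=\frac{f_1^2}{\alpha_1}+\frac{\beta_3\|f_\perp\|^2+\alpha_3\|g_\perp\|^2+2\delta_3\langle f_\perp,g_\perp\rangle}{\alpha_3\beta_3-\delta_3^2},\tag{4.5}$$
where $f_\perp=f-f_1e_1$ and $g_\perp=g-g_1e_1$.

All of these quantities have closed forms. We have
$$L\Lambda^\circ=20Y^2+48Y-32,\qquad N_-\Lambda^\circ=7.7Y^2-\tfrac8{15}(3.23),$$
$$Q_w\Lambda^\circ=4Y^{1/2},\qquad Q_p\Lambda^\circ=8Y/\pi.$$
The integrals required are
$$\int Y^p\,dy=\frac\pi4,\ \frac23,\ \frac8{15},\ \frac{5\pi}{32},\ \frac{16}{35},\ \frac{128}{315}\qquad\text{for }p=\tfrac12,1,2,\tfrac52,3,4,$$
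and
$$\frac{\langle Y^p,e_1\rangle}{\sqrt2}=\frac2\pi,\ J_1\!\left(\frac\pi2\right),\ \frac{16}{\pi^3},\ \frac{768}{\pi^5}-\frac{64}{\pi^3}\qquad\text{for }p=0,\tfrac12,1,2,$$
where the Bessel function has the value $J_1(\pi/2)=0.566824$. The forms $a$, $b$ and $n_-$ at $\Lambda^\circ$ equal $128/315$ times $69.2$, $32$ and $5.439$, respectively.

**Table I.** The terms in Eq. (4.5), rounded to the digits shown. In both cases $a(\Lambda^\circ)=28.1194$ and $\delta_3=7.451$.

| electrode geometry | wires | plates |
|---|---|---|
| $\mathcal R$ | 87 | 99 |
| $\lambda$ | 1 | 1/2 |
| $X$ | −2.2531 | −1.7488 |
| $f_1$ | −0.0943 | 0.1259 |
| $\lVert f_\perp\rVert^2$ | 4.1550 | 0.2473 |
| $\lVert g_\perp\rVert^2$ | 4.1550 | 0.6039 |
| $\langle f_\perp,g_\perp\rangle$ | −4.1550 | −0.2685 |
| $\alpha_1$ | 4.481 | 3.983 |
| $\alpha_3$ | 15.157 | 12.176 |
| $\beta_3$ | 37.858 | 34.398 |
| $Z$ | 0.3075 | 0.0366 |
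| upper bound on $\Delta$ | −0.09 | −0.13 |

Rounding affects the last row by less than 0.01, so $\Delta<0$ in both cases. Thus $\mathcal R_o(\sqrt{20})<87$ for wires and $\mathcal R_o(\sqrt{20})<99$ for plates. This completes result (B).

## V. The Nonlinear Threshold

We now fix a finite $\mathcal P$ and a period in $x$. Because the charge is singular at the edges, the passage from linear to nonlinear stability needs justification. Below, $c$ and $C$ denote positive constants which do not depend on the disturbance.

### A. The Nonlinear Terms

Let $\ell=1/2-|y|$. We first show that
$$\|\ell^{1/2}\theta\|\le C\|\nabla\phi\|.\tag{5.1}$$
The charge belonging to the trial potential $\Phi_D$ has norm $2\|\nabla\phi\|$. The difference between the true potential and $\Phi_D$ is harmonic on each side of the film for $|y|<1/2$, and vanishes on the film. By Eq. (2.4), its field energy is at most $C\|\nabla\phi\|^2$.

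Reflect this difference oddly through the film. By the mean value property, its squared gradient at a point of the film is at most $C\ell^{-3}$ times its energy in a ball of radius $\ell/2$. We multiply by $\ell$ and integrate over the film. The centers of the balls containing any given point fill an area of order $\ell^2$ at most, so Eq. (5.1) follows.

Now test the quadratic terms of Eq. (3.1) against a pair $\tilde w=(\tilde{\mathbf u},\tilde\phi)$ with a single wave number. The boundary conditions give $|\tilde{\mathbf u}|^2\le C\ell\,\mathcal D(\tilde w)$ and $\int|\mathbf u|^2dx\le\ell\|\nabla\mathbf u\|^2$. With Eq. (5.1), these imply
$$|\langle\mathbf u\cdot\nabla\mathbf u,\tilde{\mathbf u}\rangle|+|\langle\theta\nabla\phi,\tilde{\mathbf u}\rangle|+|\langle\theta,\mathbf u\cdot\nabla\tilde\phi\rangle|\le C\,\mathcal D(w)\,\mathcal D(\tilde w)^{1/2}.\tag{5.2}$$

Equations (3.2), (3.5) and (3.7) give
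$$\tfrac12\,dE/dt+c\mathcal D\le C\sum_\kappa|\Lambda_1(\kappa,t)|^2.\tag{5.3}$$
Since $a\ge\kappa^2|\Lambda_1|^2$, the large wave numbers can be absorbed into $\mathcal D$, and the sum may be taken to be finite.

At each remaining $\kappa$, the form $K+CE$ is coercive on a space which embeds compactly in the energy space. The linear problem therefore generates an analytic semigroup with compact resolvent, whose growth is determined by its eigenvalues [15]. Let $\tilde w(t)$ solve the adjoint linear problem, with $E(w,\tilde w(0))=\Lambda_1$ for all $w$. Testing Eq. (3.1) with $\tilde w(t-t')$ gives
$$|\Lambda_1(t)|\le E_0^{1/2}E(\tilde w(t))^{1/2}+C\int_0^t\mathcal D(w(t'))\,\mathcal D(\tilde w(t-t'))^{1/2}dt',\tag{5.4}$$
where $E_0$ is the initial energy. The adjoint solution also obeys Eq. (5.3), so exponential bounds on $E(\tilde w)$ give corresponding bounds on time integrals of $\mathcal D(\tilde w)$.

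### B. Stability and Instability

Let $\mathcal R<\mathcal R_c$. By (B), both $E(\tilde w)$ and $\mathcal D(\tilde w)$ are integrable against $e^{2\varepsilon t}$ for small $\varepsilon>0$. Put $I(t)=\int_0^te^{2\varepsilon t'}\mathcal D(w)\,dt'$. Applying Young's convolution inequality to Eq. (5.4) and inserting the result in Eq. (5.3), we find
$$e^{2\varepsilon t}E(t)+I(t)\le C\left[E_0+I(t)^2\right].$$
The function $I$ is continuous and starts from zero. For small $E_0$ it therefore stays below $2CE_0$, and so $E(t)\le2CE_0e^{-2\varepsilon t}$.

Now suppose that an allowed wave number is unstable, and let $\gamma>0$ be the largest growth rate. We use the bootstrap method of Guo and Strauss [16]. By (B) the growing eigenvalues are simple, so $E(\tilde w(t))$ and $\int_0^t\mathcal D(\tilde w)\,dt'$ are at most $Ce^{2\gamma t}$. Put
$$I(t)=\sup_{t'\le t}e^{-2\gamma t'}\int_0^{t'}\mathcal D(w)\,dt''.$$
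Integration by parts gives $\int_0^te^{\gamma(t-t')}\mathcal D(w)\,dt'\le2Ie^{2\gamma t}$. By Eq. (5.4), the norm of $\Lambda_1$ in $L^2(0,t)$ is then at most $C(E_0^{1/2}e^{\gamma t}+Ie^{2\gamma t})$. Equation (5.3) yields
$$I\le C\left(E_0+I^2e^{2\gamma t}\right).$$
Hence $I\le2CE_0$ as long as $E_0e^{2\gamma t}$ is below a fixed constant.

Take the initial disturbance to be a small multiple of the fastest mode. Testing Eq. (3.1) with the adjoint eigenfunction gives
$$E(t)^{1/2}\ge cE_0^{1/2}e^{\gamma t}-CE_0e^{2\gamma t}.$$
The energy therefore reaches a fixed positive level, however small $E_0$ is. This proves result (C).

## VI. Discussion

Results (B) and (C) show that the minimum of the stationary, even neutral curve studied in Ref. [3] is the true threshold of the model. Our bounds on $\mathcal R_c$ are less precise than the numerical values, which they contain. Their purpose is to place the onset inside the range where oscillation is excluded, without relying on those values.

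Result (A) limits any possible hysteresis. Since $V\propto\mathcal R^{1/2}$, the values of Ref. [3] imply that no convection of any kind can be sustained below $0.94V_c$ for wires, or below $0.86V_c$ for plates. Using only the bounds proved here, the figures are $0.88V_c$ and $0.82V_c$. The forward bifurcation found in Ref. [4] gives no such information, because it concerns small amplitudes only.

The same result limits what can be gained by changing the electrodes. For every arrangement in our class, including thick or biased guard electrodes, convection requires
$$V\ge\frac s{\epsilon_0}\sqrt{68\,\sigma\eta}.$$
This bound is only 6% below the computed critical voltage for thin wires.

The constant 68 is nearly the best possible for monotonic decay in this class. For infinitely tall electrodes, $N=L^{1/2}$. The disturbance $\Lambda=Y^2$, $\Omega=L^{-1/2}\Lambda$ then has
$$S=\left(504/\kappa^2+24+\kappa^2-\mathcal R\right)\|\Lambda\|^2,$$
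which is negative at $\mathcal R=69$ and $\kappa^2=\sqrt{504}$.

Some questions remain. We have not decided whether large disturbances can sustain convection between $\mathcal R=68$ and $\mathcal R_c$. Nor have we excluded oscillatory modes of the base state for $\mathcal R>110$, or shown that the neutral curve has only one minimum. The existence and regularity of solutions of Eq. (2.1) is a separate problem which we have not treated.

## VII. Conclusion

We have analyzed the stability of a suspended conducting film with its exact exterior electrostatics. The base state charge cancels from the energy balance, and this leads to global stability for $\mathcal R<68$. A trace inequality based on the same balance excludes oscillatory instability for $\mathcal R\le110$ at every $\mathcal P$. For wire and plate electrodes, convection sets in within this range through a stationary, even mode, and the linear threshold is also the nonlinear threshold for small disturbances.
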